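\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[teo]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\hfill $\Box$ \medskip}

\title[A short proof that Nikishin systems are perfect]
{A short proof that Nikishin systems are perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
U. Fidalgo Prieto and G. L\'opez Lagomasino showed that Nikishin systems are perfect, first for
bounded and separated supports and later for unbounded and touching ones. Both proofs rest on a long
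sequence of transformations of the generating measures. We give a short proof that needs none of
them. It uses Sylvester's identity for the minors of one triangular matrix of Cauchy transforms.
Unbounded and touching supports are reached by Hurwitz's theorem, and the moment conditions
previously imposed on the generating measures other than the first one disappear.
\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 30E10, 42C05; Secondary: 41A20.

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the main results of \cite{FL2},
which contain the perfectness theorem of \cite{FL1}. No result from those papers is used. We recall
the definitions needed and refer to \cite{FL1} and \cite{Lop} for the history and the applications.

\subsection{Perfect systems.}
Let $\mathbb{F}=(f_{j,k})$, $0\le j\le m_2$, $0\le k\le m_1$, be a matrix of formal series in $1/z$
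with real coefficients. Take
\[
\n=(\n_1;\n_2)\in\Z_+^{m_1+1}\times\Z_+^{m_2+1},\qquad |\n_1|=|\n_2|+1,
\]
where $|\cdot|$ is the sum of the components. A count of equations and unknowns produces a non-zero
vector of real polynomials $\mathbb{A}_{\n}=(a_{\n,0},\ldots,a_{\n,m_1})$ such that
\begin{itemize}
\item[a)] $\deg a_{\n,k}\le n_{1,k}-1$ for $k=0,\ldots,m_1$, with the convention $\deg 0=-1$;
\item[b)] for $j=0,\ldots,m_2$, the powers $z^{-1},\ldots,z^{-n_{2,j}}$ are absent from
$\sum_k a_{\n,k}f_{j,k}$.
\end{itemize}

\begin{defi}
The multi-index $\n$ is {\bf normal} if every such vector has $\deg a_{\n,k}=n_{1,k}-1$ for all $k$.
The matrix $\mathbb{F}$ is {\bf mixed type perfect} if this happens for every $\n$.
\end{defi}

For $m_2=0$ and for $m_1=0$ one recovers, respectively, type I and type II Hermite-Pad\'e
approximation and Mahler's notion of a perfect system \cite{Mah}.

\subsection{Nikishin systems.}
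We write $\sigma\in\mathcal{M}(\Delta)$ when $\sigma$ is a finite Borel measure of constant sign on
$\R$ whose support is infinite and has the interval $\Delta$, bounded or not, as its convex hull.
The Cauchy transform of a finite measure $\sigma$ is $\widehat\sigma(z)=\int(z-x)^{-1}d\sigma(x)$.

\begin{defi}\label{def:nik}
Let $\sigma_j\in\mathcal{M}(\Delta_j)$, $j=1,\ldots,m$. Suppose that any two consecutive intervals
are either disjoint or share exactly one point, to which neither of the two measures gives mass.
Suppose also that all the measures defined by
\[
s_{k,k}=\sigma_k,\qquad ds_{j,k}(x)=\widehat s_{j+1,k}(x)\,d\sigma_j(x),\qquad 1\le j<k\le m,
\]
are finite. Then $(s_{1,1},\ldots,s_{1,m})=\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ is called a
{\bf Nikishin system}.
\end{defi}

We put $\widehat s_{1,0}\equiv1$ and $\Delta_{m+1}=\emptyset$. A {\bf linear form} of multi-index
$\n=(n_0,\ldots,n_m)\in\Z_+^{m+1}$ is a function
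\begin{equation}\label{eq:form}
\LL=\sum_{k=0}^m p_k\,\widehat s_{1,k},\qquad \deg p_k\le n_k-1,
\end{equation}
where the $p_k$ are real polynomials. It is {\bf non-trivial} if some $p_k\not\equiv0$. One says that
$(1,\widehat s_{1,1},\ldots,\widehat s_{1,m})$ is an {\bf AT-system} on an interval if, whatever
$\n$, no non-trivial form has more than $|\n|-1$ zeros there.

These systems were introduced in \cite{Nik}. Normality was obtained by Driver and Stahl \cite{DS}
for the multi-indices with $n_k\le n_j+1$ whenever $j<k$, and for a larger class in \cite{BBFL}. The
AT property for all multi-indices is due to Fidalgo Prieto and L\'opez Lagomasino
\cite{FL1}, \cite{FL2}.

\subsection{Mixed type Nikishin systems.}
Consider two Nikishin systems $S^i=\mathcal{N}(\sigma_0,\sigma_1^i,\ldots,\sigma^i_{m_i})$, $i=1,2$,
with the same first measure $\sigma_0\in\mathcal{M}(\Delta_0)$. Here the numbering starts at $0$, and
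the superscript $i$ marks the objects attached to $S^i$. The two systems are {\bf compatible} if all
the products $\widehat s^{\,2}_{1,j}\widehat s^{\,1}_{1,k}$, $0\le j\le m_2$, $0\le k\le m_1$, belong
to $L_1(\sigma_0)$. Let $\widehat{\mathbb{S}}$ be the matrix with entries
\begin{equation}\label{eq:S}
\int\frac{\widehat s^{\,2}_{1,j}(x)\,\widehat s^{\,1}_{1,k}(x)}{z-x}\,d\sigma_0(x)
\ \sim\ \sum_{\nu=0}^\infty\frac1{z^{\nu+1}}
\int x^\nu\,\widehat s^{\,2}_{1,j}(x)\,\widehat s^{\,1}_{1,k}(x)\,d\sigma_0(x).
\end{equation}
If $\sigma_0$ has finite moments of all orders, the coefficients on the right are finite, because
each $\widehat s^{\,i}_{1,k}$ is bounded on $\Delta_0$ outside a bounded set. With
$\mathbb{F}=\widehat{\mathbb{S}}$, we attach to a solution $\mathbb{A}_{\n}$ of a)-b) the form
$\mathcal{A}_{\n}=\sum_{k=0}^{m_1}a_{\n,k}\widehat s^{\,1}_{1,k}$.

\subsection{Statement of the main results.}
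Zeros of holomorphic functions are counted with multiplicity.

\begin{teo}\label{teo:1}
Let $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ be a Nikishin system and $\n\in\Z_+^{m+1}$. Every
non-trivial linear form of multi-index $\n$ has at most $|\n|-1$ zeros in $\C\setminus\Delta_1$. In
particular, $(1,\widehat s_{1,1},\ldots,\widehat s_{1,m})$ is an AT-system on each interval that does
not meet $\Delta_1$. If $\Delta_1$ is bounded and $\max\{n_0,n_1-1,\ldots,n_m-1\}\ge1$, the same
bound holds in $\overline{\C}\setminus\Delta_1$.
\end{teo}

\begin{teo}\label{teo:2}
Let $S^1,S^2$ be compatible, let $\sigma_0$ have finite moments of all orders, and let
$|\n_1|=|\n_2|+1$. Then
\begin{equation}\label{eq:orto}
\int\LL(x)\mathcal{A}_{\n}(x)\,d\sigma_0(x)=0
\end{equation}
for every form $\LL=\sum_{j=0}^{m_2}p_j\widehat s^{\,2}_{1,j}$ of multi-index $\n_2$. The zeros of
$\mathcal{A}_{\n}$ in $\C\setminus\Delta_1^1$ are $|\n_2|$ in number, all of them simple and interior
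to $\Delta_0$.
\end{teo}

\begin{teo}\label{teo:3}
Under the hypotheses of Theorem~\ref{teo:2}, $\widehat{\mathbb{S}}$ is mixed type perfect and any two
solutions of a)-b) are proportional.
\end{teo}

These are Theorems 1.1--1.3 of \cite{FL2}, without the hypothesis made there that $\sigma_k$,
$k\ge1$, has $2^k+1$ finite moments.

A word on the point $\infty$ is in order. The statement in \cite{FL2} reads
$\overline{\C}\setminus\Delta_1$ for all $\n$, whereas its proof, like the statement in \cite{Lop},
concerns finite zeros. If $\Delta_1$ is unbounded, $\infty$ lies on the cut. If $\Delta_1$ is
bounded, our condition on $\n$ cannot be dropped: when it fails every form vanishes at $\infty$, and
$|\n|-1$ finite zeros can still be prescribed. The simplest example is $\LL=\widehat\sigma_1$ with
$\n=(0,1)$.

The proofs in \cite{FL1} and \cite{FL2} sort the components of $\n$ by building new Nikishin systems
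out of inverse measures. This takes several families of identities for products and ratios of Cauchy
transforms, an algorithm with up to $2^{m-1}$ branches and, in \cite{FL2}, estimates of improper
contour integrals. We know of no other proof for general $m$ and $\n$; the survey \cite{Lop} confines
itself to decreasing multi-indices. Here the Nikishin system is left as it is, and sorting $\n$ only
permutes the columns of a matrix. The key fact, Lemma~\ref{lem:nozeros}, is that the minors taken
from the top rows of that matrix never vanish.

Several ingredients have antecedents. Lemma~\ref{lem:count} is the usual counting argument of the
subject (compare \cite{DS} and \cite[Lemma 2.1]{FL2}). Dividing the form by the function that carries
the largest component of $\n$ is also the first move in \cite{FL1}. Our chain of bordered minors
imitates P\'olya's use of Wronskians in the generalized Rolle theorem \cite{Pol}, with the jump across
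a cut in place of the derivative. Minors of a different matrix were related to the levels of a
Nikishin system by Delvaux and L\'opez Garc\'{\i}a \cite{DL}, for periodic recurrences on star-like
sets. For systems of two measures there are also determinantal arguments of another kind, based on
Cauchy-Vandermonde determinants of order $|\n|$; see \cite{Kui} and \cite{Koz}.

\section{Auxiliary results}

For a compact interval $\Delta$, let $\mathcal{C}(\Delta)$ be the class of functions $F$ that are
holomorphic in $\C\setminus\Delta$, satisfy $F(\overline z)=\overline{F(z)}$, and extend continuously
from the upper half plane to $\R$. For $x\in\Delta$, the symbol $F(x)$ stands for the boundary value
from above. We call $F$ {\bf zero-free} if it vanishes nowhere in $\C$, these boundary values
included. The class $\mathcal{C}(\Delta)$ is closed under division by its zero-free members.

We need the Sokhotski-Plemelj formula in its simplest form. If $w$ is a real Lipschitz function on
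$\R$ which vanishes outside $\Delta$, then
\begin{equation}\label{eq:plemelj}
F(z)=\int\frac{w(x)\,dx}{z-x}\in\mathcal{C}(\Delta),\qquad \im F=-\pi w\ \mbox{ on }\R.
\end{equation}
Indeed, integration by parts gives $F(z)=\int w'(x)\log(z-x)\,dx$ for $\im z>0$.

\begin{lemma}\label{lem:count}
Let $F\in\mathcal{C}(\Delta)$, and suppose that $\im F$ vanishes at exactly $N<\infty$ interior
points of $\Delta$.
\begin{itemize}
\item[i)] If $N=0$ and $F=\OO(1/z)$ at $\infty$, then $F$ is zero-free and
$\lim_{z\to\infty}zF(z)\ne0$.
\item[ii)] If $F=\OO(z^{n-1})$ at $\infty$, with $n\in\Z_+$, then $F$ has at most $n+N$ zeros in
$\C\setminus\Delta$.
\end{itemize}
\end{lemma}

{\bf Proof.} If $G\in\mathcal{C}(\Delta)$ vanishes at $\infty$, Cauchy's formula with the contour
collapsed onto $\Delta$ gives
\begin{equation}\label{eq:cauchy}
G(z)=-\frac1\pi\int_\Delta\frac{\im G(x)\,dx}{z-x},\qquad
\lim_{z\to\infty}zG(z)=-\frac1\pi\int_\Delta\im G(x)\,dx.
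\end{equation}

For i), take $G=F$. The density has constant sign, so the limit is not zero and $\im F\ne0$ off the
real line. By hypothesis, $\im F\ne0$ in the interior of $\Delta$. On each component of
$\R\setminus\Delta$ the function $|F|$ is positive and increases towards $\Delta$, so $F$ vanishes
neither there nor at the end points of $\Delta$.

If ii) failed, there would be a real polynomial $W$ with $\deg W>n+N$, without zeros on $\Delta$, such
that $F/W\in\mathcal{C}(\Delta)$. Let $q$ be the monic polynomial with a simple zero at each point
where $\im F$ changes sign. Then $G=qF/W=\OO(1/z^2)$, while $\im G=(q/W)\im F$ keeps its sign on
$\Delta$ and is not identically zero. This contradicts (\ref{eq:cauchy}). \fp

We call $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ a {\bf Lipschitz system} if the $\Delta_j$ are
compact, consecutive ones are disjoint, and $d\sigma_j=w_j\,dx$, where $w_j$ is Lipschitz on $\R$ and
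is different from zero precisely in the interior of $\Delta_j$. The next three lemmas deal with such
a system.

Let $R_0,\ldots,R_m$ be the rows of the following matrix, whose columns are numbered $0,\ldots,m$:
\[
\begin{pmatrix}
1&\widehat s_{1,1}&\widehat s_{1,2}&\cdots&\widehat s_{1,m}\\
0&1&\widehat s_{2,2}&\cdots&\widehat s_{2,m}\\
\vdots&&\ddots&\ddots&\vdots\\
0&\cdots&0&1&\widehat s_{m,m}\\
0&\cdots&0&0&1
\end{pmatrix}.
\]
For $j<m$, each entry of $R_j$ is a constant plus the Cauchy transform of $w_{j+1}\,dx$ times the
entry below it. The latter entry is real analytic near $\Delta_{j+1}$. Hence, by (\ref{eq:plemelj}),
the entries of $R_j$ belong to $\mathcal{C}(\Delta_{j+1})$ and
\begin{equation}\label{eq:rows}
\overline{R_j(x)}=R_j(x)+2\pi i\,w_{j+1}(x)R_{j+1}(x),\qquad x\in\R.
\end{equation}

Given a list $I$ of $r\le m+1$ column indices, let $D(I)$ be the determinant formed with these
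columns, in the given order, and the top $r$ rows $R_0,\ldots,R_{r-1}$. Thus $D(\emptyset)=1$ and
$D(k)=\widehat s_{1,k}$. We write $(J,j)$ and $(J,j,k)$ for the list $J$ with indices appended.

\begin{lemma}\label{lem:jump}
Let $1\le r\le m$. If $I$ has length $r$, then $D(I)\in\mathcal{C}(\Delta_r)$. If $J$ has length
$r-1$, then for all $j,k$
\begin{equation}\label{eq:jump}
\im\bigl(D(J,k)\,\overline{D(J,j)}\,\bigr)=-\pi\,w_r\,D(J)\,D(J,j,k)\qquad\mbox{on }\R.
\end{equation}
\end{lemma}

{\bf Proof.} Let $D^*(I)$ be the determinant obtained from $D(I)$ by using $R_r$ in place of its last
row $R_{r-1}$. We claim that
\begin{equation}\label{eq:conj}
\overline{D(I)}=D(I)+2\pi i\,w_r\,D^*(I)\qquad\mbox{on }\R.
\end{equation}
By (\ref{eq:rows}), conjugation adds to each row a multiple of the next one. Where $w_r(x)=0$, the
last row is unchanged, and so is the determinant. Where $w_r(x)\ne0$ we have $w_{r-1}(x)=0$ (if
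$r\ge2$), so the first $r-1$ rows undergo a unitriangular transformation among themselves, and
linearity in the last row gives (\ref{eq:conj}).

In particular, $D(I)$ is real on $\R\setminus\Delta_r$, and $D(I)\in\mathcal{C}(\Delta_r)$ by the
reflection principle. Next, Sylvester's identity \cite[Ch.~II, \S3]{Gan} states that a determinant of
order $r+1$, multiplied by its leading minor of order $r-1$, equals the $2\times2$ determinant of the
four minors of order $r$ which border that leading minor. For $D(J,j,k)$ it reads
\[
D(J)\,D(J,j,k)=D(J,j)\,D^*(J,k)-D(J,k)\,D^*(J,j).
\]
By (\ref{eq:conj}), the right hand side multiplied by $-2\pi i\,w_r$ equals
$D(J,k)\overline{D(J,j)}-\overline{D(J,k)}D(J,j)$. This is (\ref{eq:jump}). \fp

\begin{lemma}\label{lem:nozeros}
Let $I$ consist of $r$ distinct indices, $0\le r\le m+1$, and let $d(I)$ be the number of them which
are $\ge r$. Then $D(I)$ is zero-free and $z^{d(I)}D(I)$ has a finite non-zero limit at $\infty$.
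\end{lemma}

{\bf Proof.} The order of the columns only affects the sign, so we regard $I$ as a subset of
$\{0,\ldots,m\}$. Call a pair of indices $a<b$ an inversion of $I$ if $a\notin I$ and $b\in I$. We use
induction on the number of inversions, for all $r$ at once. If there are none, then
$I=\{0,\ldots,r-1\}$ and $D(I)=\pm1$.

Otherwise $1\le r\le m$. Let $k$ be the largest index in $I$, let $j$ be the smallest index not in
$I$, and put $J=I\setminus\{k\}$. Note that $j<r\le k$. Removing the largest element of a set, or
adding its smallest missing element, creates no inversion. The inversion $j<k$ of $I$ is absent from
each of $J$, $(J,j)$ and $(J,j,k)$. Hence the lemma holds for these three sets.

Consequently, $F=D(J,k)/D(J,j)\in\mathcal{C}(\Delta_r)$, and by (\ref{eq:jump})
\[
\im F=-\pi\,w_r\,\frac{D(J)\,D(J,j,k)}{|D(J,j)|^2}
\]
does not vanish in the interior of $\Delta_r$. In the top $r$ rows all entries are bounded at
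$\infty$, and those in columns with index $\ge r$ are $\OO(1/z)$. Therefore $D(I)=\OO(z^{-d(I)})$.
Since $d(J,j)=d(I)-1$, we get $F=\OO(1/z)$. Both assertions about $D(I)=\pm F\,D(J,j)$ now follow
from Lemma~\ref{lem:count}~i). \fp

\begin{lemma}\label{lem:lip}
For a Lipschitz system, every non-trivial form $(\ref{eq:form})$ has at most $|\n|-1$ zeros in
$\C\setminus\Delta_1$.
\end{lemma}

{\bf Proof.} Arrange $0,\ldots,m$ in a list $k_0,\ldots,k_m$ so that
$n_{k_0}\ge\cdots\ge n_{k_m}$, placing indices with equal components in increasing order. Put
$I_r=(k_0,\ldots,k_{r-1})$ and
\[
\LL_r=\sum_{k=0}^m p_k\,D(I_r,k)=\sum_{l=r}^m p_{k_l}\,D(I_r,k_l),\qquad r=0,\ldots,m,
\]
so that $\LL_0=\LL$. Let $Z_r$ be the number of zeros of $\LL_r$ in $\C\setminus\Delta_{r+1}$, and let
$t$ be the largest number with $p_{k_t}\not\equiv0$. Then $\LL_t=p_{k_t}D(I_{t+1})$, and
Lemma~\ref{lem:nozeros} gives $Z_t\le n_{k_t}-1$. It remains to show that, if $r<t$ and $Z_{r+1}$ is
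finite,
\begin{equation}\label{eq:step}
Z_r\le n_{k_r}+Z_{r+1}.
\end{equation}

The function $F=\LL_r/D(I_r,k_r)$ belongs to $\mathcal{C}(\Delta_{r+1})$ and has the same zeros as
$\LL_r$. Let $l\ge r$. By Lemma~\ref{lem:nozeros}, the ratio $D(I_r,k_l)/D(I_r,k_r)$ is $\OO(1)$ at
$\infty$ if $k_l\ge k_r$, and $\OO(z)$ if $k_l<k_r$. In the second case $n_{k_l}\le n_{k_r}-1$, by the
way ties were broken. Hence $F=\OO(z^{n_{k_r}-1})$. Since the $p_k$ are real, (\ref{eq:jump}) yields
\[
\im F=-\pi\,w_{r+1}\,\frac{D(I_r)\,\LL_{r+1}}{|D(I_{r+1})|^2}\qquad\mbox{on }\R.
\]
As $D(I_r)$ is zero-free and $\Delta_{r+1}\cap\Delta_{r+2}=\emptyset$, this vanishes at no more than
$Z_{r+1}$ interior points of $\Delta_{r+1}$. Lemma~\ref{lem:count}~ii) gives (\ref{eq:step}). \fp

The last lemma is the bridge to arbitrary measures.

\begin{lemma}\label{lem:approx}
Let $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ be any Nikishin system and
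$\mathcal{K}\subset\C\setminus\Delta_1$ a compact set. Then
$(\widehat s_{1,1},\ldots,\widehat s_{1,m})$ can be approximated uniformly on $\mathcal{K}$ by the
corresponding vectors of Lipschitz systems whose $j$-th interval lies in $\Delta_j$ for each $j$.
\end{lemma}

{\bf Proof.} Let $\Delta_j'$ be $\Delta_j$ without the end points it shares with its neighbors. This
interval carries $\sigma_j$. On $\Delta_1'\times\cdots\times\Delta_k'$ the function
$h_k=\prod_{j=1}^{k-1}(x_j-x_{j+1})^{-1}$ is continuous and has constant sign. Since $s_{1,k}$ is
finite, Tonelli's theorem shows that $h_k\in L_1(\sigma_1\times\cdots\times\sigma_k)$, and
\begin{equation}\label{eq:multiple}
\widehat s_{1,k}(z)=\int\!\cdots\!\int\frac{h_k(x_1,\ldots,x_k)}{z-x_1}\,
d\sigma_1(x_1)\cdots d\sigma_k(x_k).
\end{equation}
For $z\in\mathcal{K}$ the factor $1/(z-x_1)$ is uniformly bounded. By dominated convergence, the
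integrals (\ref{eq:multiple}) change as little as we wish, uniformly on $\mathcal{K}$, if each
$\sigma_j$ is restricted to a sufficiently large compact interval $E_j\subset\Delta_j'$. Consecutive
$E_j$ are disjoint.

The integrand is continuous on the compact set $\mathcal{K}\times E_1\times\cdots\times E_k$. Hence
weak$^*$ convergence of the measures on the $E_j$ implies uniform convergence of the integrals on
$\mathcal{K}$. Finally, $\sigma_j|_{E_j}$ is a weak$^*$ limit of measures $w\,dx$ with $w$ Lipschitz
and non-zero precisely in the interior of $E_j$. To see this, approximate it by finitely many point
masses interior to $E_j$, replace each mass by a narrow triangular density, and add a small triangular
density with base $E_j$, all with the sign of $\sigma_j$. \fp

\section{Proof of the main results}

{\bf Proof of Theorem \ref{teo:1}.} We use induction on $m$, the case $m=0$ being obvious. Let $\LL$
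be a non-trivial form.

First we check that $\LL\not\equiv0$. This is clear if $p_1\equiv\cdots\equiv p_m\equiv0$. Otherwise,
by the induction hypothesis, $p_1+\sum_{k=2}^m p_k\widehat s_{2,k}$ has finitely many zeros outside
$\Delta_2$. Since $\supp\sigma_1$ is infinite and has at most one point in $\Delta_2$, there is a
bounded open interval $E$ such that the restriction $\mu$ to $E$ of the measure
\[
\Bigl(p_1+\sum_{k=2}^m p_k\widehat s_{2,k}\Bigr)d\sigma_1=\sum_{k=1}^m p_k\,ds_{1,k}
\]
is not zero. The function
\[
\LL(z)-\widehat\mu(z)=p_0(z)+\sum_{k=1}^m\left(\int_E\frac{p_k(z)-p_k(x)}{z-x}\,ds_{1,k}(x)
+p_k(z)\int_{\R\setminus E}\frac{ds_{1,k}(x)}{z-x}\right)
\]
is holomorphic across $E$ and real on $E$. If $\LL\equiv0$, the same would hold for $\widehat\mu$, and
the Stieltjes inversion formula would give $\mu=0$. So $\LL\not\equiv0$. Because
$\LL(\overline z)=\overline{\LL(z)}$, its zeros are then isolated, even if $\Delta_1=\R$.

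By Lemma~\ref{lem:approx}, $\LL$ is the limit, uniformly on compact subsets of $\C\setminus\Delta_1$,
of forms built with the same polynomials $p_k$ from Lipschitz systems. By Lemma~\ref{lem:lip}, each of
these has at most $|\n|-1$ zeros in $\C\setminus\Delta_1$. By Hurwitz's theorem, so does $\LL$.

For the last assertion we may assume that $\LL(\infty)=0$. Take $\mathcal{E}=1$ if $n_0\ge1$, and
otherwise $\mathcal{E}=z\widehat s_{1,k}$ with $n_k\ge2$. This is a form of multi-index $\n$ with a
finite non-zero value at $\infty$. For small $\varepsilon>0$, Hurwitz's theorem shows that
$\LL+\varepsilon\mathcal{E}$ has at least as many zeros in $\overline{\C}\setminus\Delta_1$ as $\LL$.
All of them are finite, so there are at most $|\n|-1$. \fp

{\bf Proof of Theorem \ref{teo:2}.} By (\ref{eq:S}), the coefficient of $z^{-\nu-1}$ in the $j$-th
series of condition b) is $\int x^\nu\widehat s^{\,2}_{1,j}\mathcal{A}_{\n}\,d\sigma_0$. Thus b) is
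the same as (\ref{eq:orto}).

By Theorem~\ref{teo:1}, $\mathcal{A}_{\n}$ has at most $|\n_1|-1=|\n_2|$ zeros in
$\C\setminus\Delta_1^1$. Let $x_1,\ldots,x_N$ be the interior points of $\Delta_0$ at which it changes
sign. It suffices to exclude $N<|\n_2|$. In that case choose a multi-index $\n'\le\n_2$
(componentwise) with $|\n'|=N+1$. Solving $N$ homogeneous equations in $N+1$ unknowns, we find a
non-trivial form $\LL=\sum_jp_j\widehat s^{\,2}_{1,j}$ of multi-index $\n'$ which vanishes at
$x_1,\ldots,x_N$. By Theorem~\ref{teo:1}, these zeros are simple and $\LL$ has no others outside
$\Delta_1^2$. Therefore $\LL\mathcal{A}_{\n}$ has constant sign and finitely many zeros on the
interval $\Delta_0\setminus(\Delta_1^1\cup\Delta_1^2)$, which carries $\sigma_0$. Since
$\supp\sigma_0$ is infinite, this contradicts (\ref{eq:orto}). \fp

{\bf Proof of Theorem \ref{teo:3}.} If $\deg a_{\n,k}<n_{1,k}-1$ for some $k$, then
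$\mathcal{A}_{\n}$ is a non-trivial form whose multi-index has norm $|\n_1|-1=|\n_2|$. By
Theorem~\ref{teo:1} it has fewer than $|\n_2|$ zeros in $\C\setminus\Delta_1^1$, against
Theorem~\ref{teo:2}. So $\n$ is normal. If two solutions were not proportional, some non-zero linear
combination of them would lose a leading coefficient, which we have just excluded. \fp

\begin{rem}
The minors stand in for the auxiliary measures of \cite{FL1} and \cite{FL2}. For instance,
$D(1,2)=\widehat\sigma_1\widehat\sigma_2-\widehat s_{1,2}$ is the Cauchy transform of
$\widehat\sigma_1\,d\sigma_2$, which is the product formula on which the identities of those papers
are built. The explicit reordered Nikishin systems constructed there, which also serve for interlacing
and asymptotic results, are neither needed nor constructed here.
\end{rem}

\end{document}
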